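\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\lup}{\Delta_{i}^{up}}
\newcommand{\G}{\widetilde{G}_{K}}

\begin{document}

\begin{frontmatter}

\title{Circuits and the largest eigenvalue of the normalized Laplace
operator on simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Horak and Jost that the spectrum
of the normalized Laplace operator $\lup$ lies in $[0,i+2]$, and that an
$(i+1)$-path connected complex has the eigenvalue $i+2$ precisely when it
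contains neither an orientable $(i+1)$-circuit of odd length nor a
non-orientable one of even length. We first show that the only obstruction
to this eigenvalue is a walk from an oriented simplex to its opposite. We
then observe that a shortest such walk is already one of the excluded
circuits. The proof uses no results on signed graphs, allows arbitrary
normalized weights, and also gives the multiplicity of $i+2$.
\end{abstract}

\begin{keyword}
normalized Laplacian \sep simplicial complex \sep largest eigenvalue \sep
circuit \sep orientability
\end{keyword}

\end{frontmatter}

\section{Introduction}

One of the basic facts of spectral graph theory is that the eigenvalues of
the normalized graph Laplacian lie in $[0,2]$, and that a connected graph
has the eigenvalue $2$ exactly when it has no odd cycle, see \cite{Chung}.
Laplace operators on simplicial complexes go back to Eckmann
\cite{Eckmann}, who identified their kernels with cohomology. The other end
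of the spectrum was described by Horak and Jost
\cite[Theorems 3.2 and 7.2]{HJ}. They introduced the normalized operator
$\lup$, proved that its eigenvalues are at most $i+2$, and showed that a
path connected complex attains this bound if and only if it has no
orientable circuit of odd length and no non-orientable circuit of even
length. Their proof passes from an eigenfunction to a choice of
orientations, and then propagates orientations from simplex to simplex
until a conflict arises.

This result has since been approached in several ways. Parzanchevski and
Rosenthal \cite{PR} related the extremal eigenvalue to
\emph{disorientations}, and Eidi and Mukherjee \cite{EM} described
disorientable complexes by cycles of the dual graph, treating branching and
twisting in separate cases. Jost and Zhang \cite{JZ} expressed $\lup$
through the Laplacian of a signed graph and deduced, from the spectral
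theory of such graphs, a criterion in terms of antibalance instead of
circuits. The simplest derivation of the circuit criterion known to us is
that of Song, Wu and Fan \cite{SWF}. They analyse equality in the
Cauchy--Schwarz inequality and multiply the resulting relations around the
cycles of a signed incidence graph. For the converse they use the switching
theorem for balanced signed graphs \cite{Harary,Zaslavsky}, a reorientation
lemma from \cite{FWW}, and the matrix entries of $\lup$. A further theorem
translates balance into circuits. Moreover, circuits have no chords by
definition, and the removal of chords is not carried out in \cite{HJ} or
\cite{SWF} (see Remark \ref{chords}).

The goal of this paper is a proof in which most of these steps disappear.
We keep both orientations of every $(i+1)$-simplex and join two oriented
simplices when they induce the same orientation on a common $i$-face. The
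eigenfunctions for $i+2$ then correspond to the odd functions that are
constant on the components of this graph, so the only obstruction is a walk
from some $\sigma$ to $-\sigma$. A shortest such walk has no chord, because
a chord would yield a shorter one. Hence it is the required circuit.
Incidence signs, switching and the entries of $\lup$ play no role, and only
elementary linear algebra is assumed.

The ingredients have precedents. Identity (\ref{identity}) below is the
Cauchy--Schwarz estimate of \cite{HJ} with its remainder kept. Our graph is
an instance of the double cover of a signed graph, whose relation to
balance is classical \cite{Zaslavsky}. Random walks on oriented simplices
are studied in \cite{PR,MS}, and recently in terms of double covers in
\cite{VBSB}. Finding odd cycles as shortest paths between the two copies of
a vertex is a standard device \cite{BM}, and Lemma \ref{shortest} adapts
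the familiar fact that a shortest odd cycle of a graph is induced. Our
contribution is the simplification obtained by carrying out the whole proof
in the cover.

Section 2 fixes the notation. In Section 3 we bound the spectrum and
determine the eigenfunctions for $i+2$. Section 4 compares walks with
circuits, and in Section 5 we obtain the theorem and two of its
consequences.

\section{Notations, definitions and the oriented dual graph}

Let $i\geq 0$, and let $K$ be a finite abstract simplicial complex of
dimension at least $i+1$. The set of its $k$-faces is denoted by $S_{k}$.
Every face has two orientations, $\sigma$ and $-\sigma$; for a vertex $v$
these are the formal symbols $[v]$ and $-[v]$. An oriented $(i+1)$-face
$\sigma=[v_{0},\ldots,v_{i+1}]$ induces an orientation on each of its
$i$-faces, and we write
\[
\partial\sigma=\bigl\{(-1)^{j}[v_{0},\ldots,\hat{v}_{j},\ldots,v_{i+1}]
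\mid 0\leq j\leq i+1\bigr\}
\]
for the \emph{set} of these $i+2$ oriented faces. Thus
$\partial(-\sigma)=-\partial\sigma$. A $k$-cochain is a real function $f$
on the oriented $k$-faces which is \emph{odd}, i.e.\
$f(-\sigma)=-f(\sigma)$. The coboundary of an $i$-cochain is
\[
(\delta_{i}f)(\sigma)=\sum_{e\in\partial\sigma}f(e).
\]
Positive weights $w$ on the faces define the scalar products
$(f,g)=\sum_{F\in S_{k}}w(F)f([F])g([F])$, where $[F]$ is either
orientation of $F$. Let $\delta_{i}^{*}$ be the adjoint of $\delta_{i}$.

\begin{defn}
Suppose that every $i$-face $E$ contained in some $(i+1)$-face satisfies
\begin{equation}\label{normalized}
w(E)=\sum_{F\in S_{i+1}:\,E\subset F}w(F).
\end{equation}
Then $\lup=\delta_{i}^{*}\delta_{i}$ is called the \emph{normalized up
Laplace operator} of $K$.
\end{defn}

The positive weights of the $(i+1)$-faces are arbitrary, so this includes
both the normalized and the weighted normalized operator of \cite{HJ}. The
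$i$-faces lying in no $(i+1)$-face only add a zero direct summand to
$\lup$, and we discard them.

Two distinct $(i+1)$-faces are \emph{neighbours} if they have an $i$-face
in common, which is then unique. The complex is \emph{$(i+1)$-path
connected} if any two $(i+1)$-faces are joined by a sequence of successive
neighbours.

\begin{defn}
Oriented $(i+1)$-faces $\sigma$ and $\tau$ \emph{agree}, written
$\sigma\sim\tau$, if $\partial\sigma\cap\partial\tau\neq\emptyset$. The
\emph{oriented dual graph} $\G$ has the oriented $(i+1)$-faces as vertices
and $\sim$ as adjacency relation. A \emph{walk} of length $m$ is a sequence
$\sigma_{0}\sim\sigma_{1}\sim\cdots\sim\sigma_{m}$. It is \emph{reversing}
if $\sigma_{m}=-\sigma_{0}$.
\end{defn}

The map $\sigma\mapsto-\sigma$ is an automorphism of $\G$. We shall use the
following dichotomy for orientations $\sigma$, $\tau$ of $(i+1)$-faces $F$,
$F'$:
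\begin{equation}\label{dichotomy}
\begin{gathered}
\text{if $F$ and $F'$ are equal or neighbours,}\\
\text{then $\sigma$ agrees with exactly one of $\tau$ and $-\tau$.}
\end{gathered}
\end{equation}
Indeed, $\sigma$ agrees with itself and not with $-\sigma$, and for
neighbours, $\tau$ and $-\tau$ induce the two different orientations on the
unique common $i$-face. In particular, along a sequence of successive
neighbours, an orientation of the first face extends to exactly one walk.

\section{The normalized Laplacian: the upper bound and its eigenfunctions}

For an $i$-cochain $f$, condition (\ref{normalized}) and the equality
$(\lup f,f)=(\delta_{i}f,\delta_{i}f)$ give
\[
(f,f)=\sum_{F\in S_{i+1}}w(F)\sum_{e\in\partial[F]}f(e)^{2},\qquad
(\lup f,f)=\sum_{F\in S_{i+1}}w(F)
\Bigl(\sum_{e\in\partial[F]}f(e)\Bigr)^{2}.
\]
Since $n\sum_{j}x_{j}^{2}-(\sum_{j}x_{j})^{2}=\sum_{j<k}(x_{j}-x_{k})^{2}$
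for any $n$ real numbers, we obtain
\begin{equation}\label{identity}
(i+2)(f,f)-(\lup f,f)=\sum_{F\in S_{i+1}}w(F)
\sum_{\{e,e'\}\subset\partial[F]}\bigl(f(e)-f(e')\bigr)^{2}.
\end{equation}
Hence the self-adjoint operators $\lup$ and $(i+2)I-\lup$ are both
non-negative, and the kernel of the second consists of those $f$ for which
the right hand side of (\ref{identity}) vanishes. We have proved the
following.

\begin{lem}\label{bound}
The spectrum of $\lup$ lies in $[0,i+2]$, and $\lup f=(i+2)f$ if and only
if $f$ is constant on each of the sets $\partial\sigma$.
\end{lem}

\begin{lem}\label{components}
The multiplicity of the eigenvalue $i+2$ is the number of pairs $\{A,-A\}$
of components of $\G$ with $A\neq-A$. If $K$ is $(i+1)$-path connected,
then $i+2$ is an eigenvalue if and only if there is no reversing walk.
\end{lem}

\begin{proof}
The rule
\[
f(e)=g(\sigma)\quad\text{for } e\in\partial\sigma
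\]
is a linear bijection between the cochains $f$ that are constant on each
$\partial\sigma$ and the odd functions $g$ that are constant on each
component of $\G$. Indeed, $g$ inherits its value from a common element of
$\partial\sigma$ and $\partial\tau$ whenever $\sigma\sim\tau$; conversely,
$g$ determines $f(e)$ because all $\sigma$ with $e\in\partial\sigma$ agree.
Such a $g$ vanishes on a component $A=-A$, and has one free value for each
pair $A\neq-A$. By Lemma \ref{bound}, this is the first claim.

If $K$ is $(i+1)$-path connected, then by (\ref{dichotomy}) a component $A$
contains an orientation of every $(i+1)$-face. So $A$ and $-A$ are the only
components, and they coincide exactly when there is a reversing walk.
\end{proof}

\section{Circuits and reversing walks}

We recall the circuits of \cite[Definitions 4.1 and 4.2]{HJ}.

\begin{defn}\label{circuit}
An \emph{$(i+1)$-circuit of length $m\geq3$} is a cyclic sequence
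$F_{0},\ldots,F_{m-1},F_{m}=F_{0}$ of $m$ distinct $(i+1)$-faces, two of
which are neighbours if and only if they are cyclically consecutive. It is
\emph{orientable} if these faces can be oriented \emph{coherently}, i.e.\
so that neighbours induce opposite orientations on their common $i$-face.
\end{defn}

\begin{lem}\label{parity}
Let $\sigma_{0},\ldots,\sigma_{m}$ be a walk along a circuit
$F_{0},\ldots,F_{m}=F_{0}$, with $\sigma_{j}$ an orientation of $F_{j}$.
The walk is reversing if and only if the circuit is orientable of odd
length or non-orientable of even length.
\end{lem}

\begin{proof}
Orientations $\sigma$, $\tau$ of neighbours are coherent if and only if
$\sigma\sim-\tau$. Starting from $\sigma_{0}$, coherence therefore forces
the orientations
$\sigma_{0},-\sigma_{1},\sigma_{2},\ldots,(-1)^{m}\sigma_{m}$. Thus
$\sigma_{m}=(-1)^{m}\sigma_{0}$ if the circuit is orientable, and
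$\sigma_{m}=-(-1)^{m}\sigma_{0}$ if it is not.
\end{proof}

\begin{lem}\label{shortest}
Let $\sigma_{0},\ldots,\sigma_{m}=-\sigma_{0}$ be a shortest among all
reversing walks. Then the underlying faces $F_{0},\ldots,F_{m}=F_{0}$ form
a circuit.
\end{lem}

\begin{proof}
We have $m\geq3$, for otherwise $\sigma_{1}$ would agree with both
$\sigma_{0}$ and $-\sigma_{0}$. Consecutive terms of the walk are not equal,
by minimality, and not opposite, by (\ref{dichotomy}). So consecutive faces
are distinct and are neighbours.

Now let $0\leq j<k\leq m-1$, and suppose that $F_{j}$ and $F_{k}$ are equal
or neighbours. By (\ref{dichotomy}), $\sigma_{k}$ agrees with $\sigma_{j}$
or with $-\sigma_{j}$. Accordingly,
\[
\sigma_{0},\ldots,\sigma_{j},\sigma_{k},\ldots,\sigma_{m}
\qquad\text{or}\qquad
\sigma_{j},\ldots,\sigma_{k},-\sigma_{j}
\]
is a reversing walk, of length $m-(k-j)+1$ or $(k-j)+1$, respectively.
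Minimality gives $k-j=1$ or $k-j=m-1$, so $F_{j}$ and $F_{k}$ are
cyclically consecutive. Hence the $m$ faces are distinct, and only
cyclically consecutive ones are neighbours.
\end{proof}

\begin{rem}\label{chords}
Minimality is needed. The triangles $123$, $134$, $124$, $245$, $235$ form
a disc and, in this cyclic order, meet along five distinct edges. They
carry a reversing walk and give a negative cycle in the signed incidence
graph of \cite{SWF}. But they are not a circuit, since $123$ and $124$ are
neighbours. The shortcut in the proof above leads to the circuit $123$,
$134$, $124$.
\end{rem}

\section{The eigenvalue $i+2$ and the combinatorial properties it encodes}

\begin{thm}[Horak and Jost]\label{main}
The spectrum of $\lup$ is contained in $[0,i+2]$. If $K$ is $(i+1)$-path
connected, then the following statements are equivalent.
\begin{enumerate}
\item[(i)] $i+2$ is an eigenvalue of $\lup$.
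\item[(ii)] $K$ contains no orientable $(i+1)$-circuit of odd length and no
non-orientable $(i+1)$-circuit of even length.
\end{enumerate}
\end{thm}

\begin{proof}
The bound is in Lemma \ref{bound}. By Lemma \ref{components}, (i) fails if
and only if there is a reversing walk. A circuit violating (ii) carries
such a walk, by (\ref{dichotomy}) and Lemma \ref{parity}. Conversely, if
there is a reversing walk, then a shortest one runs along a circuit by
Lemma \ref{shortest}, and this circuit violates (ii) by Lemma \ref{parity}.
\end{proof}

The same lemmas give the multiplicity, which was determined in terms of
signed graphs in \cite{JZ,SWF}, and the orientation criterion of
\cite[Theorem 7.1]{HJ}.

\begin{coll}
For arbitrary $K$, the multiplicity of $i+2$ equals the number of
$(i+1)$-path connected components of $K$ that satisfy (ii). A component
satisfies (ii) if and only if its $(i+1)$-faces can be oriented so that any
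two neighbours induce the same orientation on their common $i$-face.
\end{coll}

\begin{proof}
As in Lemma \ref{components}, the oriented $(i+1)$-faces of a component $L$
of $K$ make up $A\cup-A$ for a component $A$ of $\G$. By Lemmas
\ref{parity} and \ref{shortest} applied to $L$, we have $A\neq-A$ exactly
when $L$ satisfies (ii), and Lemma \ref{components} gives the multiplicity.
If $A\neq-A$, then $A$ contains one orientation of each $(i+1)$-face of
$L$, and neighbours in $A$ agree by (\ref{dichotomy}). Conversely, again by
(\ref{dichotomy}), no walk can leave a choice of orientations in which all
neighbours agree, so such a choice excludes reversing walks in $L$.
\end{proof}

\begin{exmp}
For $i=0$ and a graph $K$, the circuits are the cycles, which are
orientable, and the triples of edges at a vertex, which are non-orientable
of length three. Theorem \ref{main} is then the criterion for graphs
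recalled in the Introduction. For $i=1$, the triangles $[j,j+1,j+2]$,
$j\in\mathbb{Z}/5\mathbb{Z}$, form a M\"obius strip, which is a
non-orientable circuit of length five. With these orientations all
neighbours agree, so $3$ is a simple eigenvalue of $\Delta_{1}^{up}$. Its
eigenfunction is given by $f([j,j+1])=1$ and $f([j,j+2])=-1$.
\end{exmp}

\end{document}
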